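\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}

\title[The odometer tail in subcritical activated random walk]
{A short proof of the odometer tail bound in subcritical activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Richey proved that the odometer of activated random walk on $\ZZ$
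with i.i.d.-Bernoulli initial configuration has a tail of order
$e^{-\Theta(\sqrt n)}$ at every subcritical density. We give an elementary proof
that uses neither layer percolation nor the density conjecture. It compares the
number of particles leaving a long interval with the length of a stable queue.
As a byproduct, we confirm their conjecture that the expected odometer diverges
as the density rises to its critical value.
\end{abstract}

\maketitle

\section{Introduction}

Activated random walk (ARW) is one of the main mathematical models of
self-organized criticality; see \cite{Rolla} for a survey. Its particles are of
two kinds. Active ones move as continuous-time simple random walks and try to
fall asleep at rate $\lambda\in(0,\infty)$, succeeding only when they have their
site to themselves. Sleeping ones stay put until another particle arrives and
wakes them. The \emph{odometer} $m(x)$ is the total number of jumps and sleep
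attempts ever made at site~$x$.

We work on $\ZZ$. Under $\PP_\rho$, each site independently starts with one
active particle with probability $\rho$ and is otherwise empty. There is a
critical density $\rho_c=\rho_c(\lambda)>0$ such that
\begin{equation}\label{eq:transition}
  m(0)<\infty\ \text{ a.s.\ if $\rho<\rho_c$},
  \qquad
  m(0)=\infty\ \text{ a.s.\ if $\rho>\rho_c$}
\end{equation}
\cite{RS}, and $\rho_c<1$ for every $\lambda$ \cite{HRR}. These are the only
results on ARW that we take as given. Our aim is to deduce from them the
following theorem.

\begin{theorem}[Johnson and Richey {\cite[Theorem~1.1]{JR}}]\label{thm:main}
Let $\lambda>0$ and $0<\rho<\rho_c(\lambda)$. There are constants
$c,c',C,C'>0$, depending only on $\lambda$ and $\rho$, such that for all
$n\geq0$,
\[
  Ce^{-c\sqrt n}\leq \PP_\rho\bigl(m(0)\geq n\bigr)\leq C'e^{-c'\sqrt n}.
\]
\end{theorem}

The proof in \cite{JR} is built on the layer percolation theory of Hoffman,
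Johnson, and Junge \cite{HJJ}. It uses the correspondence between odometers and
infection paths, concentration bounds for minimal odometers and greedy paths,
the identification of the percolation growth rate with $\rho_c$, and a further
growth estimate from \cite{HJJM}. We need none of these, nor any form of the
density conjecture proven in \cite{HJJ,Forien}. Both halves of the theorem come
instead from one finite-size criterion, Proposition~\ref{prop:criterion}, which
we prove directly from the toppling rules.

A few more lines settle \cite[Conjecture~1.3]{JR}, which predicts that
$\EE_\rho[m(0)]$ diverges as $\rho\nearrow\rho_c$.

\begin{corollary}\label{cor:diverge}
For every $\lambda>0$, we have
$\liminf_{\rho\nearrow\rho_c}(\rho_c-\rho)\,\EE_\rho[m(0)]>0$.
\end{corollary}

The closest earlier work in method is Forien's proof of the density conjecture
\cite{Forien}, which avoids layer percolation by showing that the stationary
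number of particles in an interval is almost superadditive. From it we take the
device of toppling from one side so that a particle can be sent harmlessly
through an active region (Lemma~\ref{lem:leftmost}). Our key estimate,
Lemma~\ref{lem:queue}, is a relative of his superadditivity inequality. It
differs in having a reflecting boundary and a term for spare capacity, which
turn it into Lindley's recursion for a queue \cite{Lindley}. Forcing particles
to walk until they fit inside a denser configuration is an idea of Rolla,
Sidoravicius, and Zindy \cite{RSZ}, and forcing surplus particles out of an
interval is as in Levine and Liang \cite{LL}. Two elements of \cite{JR} remain.
For the upper bound we build a stable odometer with a prescribed value at the
origin, and for the lower bound we overfill an interval of length of order
$\sqrt n$.

\subsection{Notation}
We put $\ii{a,b}=[a,b]\cap\ZZ$. A \emph{configuration} is a map $\sigma$ from
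sites to nonnegative integers, and its particles always start out active. We
write $|\sigma|_I=\sum_{x\in I}\sigma(x)$, and we write $\delta_x$ for a single
particle at $x$ and $\one$ for one particle at every site. Stochastic domination
is denoted by $\preceq$. The constants $c,C>0$ depend only on $\lambda$ and
$\rho$ and may change from line to line. We use Chernoff's bound in the form
$\PP(Z\leq \EE Z/2)\leq e^{-\EE Z/8}$ for binomial $Z$.

\section{Setup}\label{sec:setup}

We use the sitewise representation \cite[Section~2]{Rolla}. Every site carries a
stack of instructions, all independent of one another and of the initial
configuration. An instruction is \texttt{sleep} with probability
$\lambda/(1+\lambda)$ and is otherwise equally likely to be \texttt{left} or
\texttt{right}. To \emph{topple} an occupied site is to execute its first unused
instruction: a jump instruction moves one particle to the indicated neighbor,
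and \texttt{sleep} puts the particle to sleep if it is alone. The toppling is
\emph{legal} if the site holds an active particle. We also allow toppling a
sleeping particle, which is woken first; topplings of either kind are called
\emph{acceptable}.

On a finite interval $I=\ii{a,b}$ we consider two systems. In the \emph{open}
system, particles that jump out of $I$ are removed. The \emph{walled} system is
the same, except that a particle jumping right from $b$ returns to $b$ at once,
still active.

An \emph{odometer} on $I$ is a map $u\colon I\to\ZZ_{\geq0}$. Let $\cL_x(u)$ and
$\cR_x(u)$ count the \texttt{left} and \texttt{right} instructions among the
first $u(x)$ at $x$. They are zero for $x\notin I$, except that in the walled
system we set $\cL_{b+1}(u)=\cR_b(u)$. Call $u$ \emph{stable for $\sigma$} if for
all $x\in I$,
\begin{equation}\label{eq:stable}
  \sigma(x)+\cR_{x-1}(u)+\cL_{x+1}(u)-\cL_x(u)-\cR_x(u)\leq s_x(u),
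\end{equation}
where $s_x(u)=1$ if $u(x)\geq1$ and the $u(x)$th instruction at $x$ is
\texttt{sleep}, and $s_x(u)=0$ otherwise. If $u$ counts the topplings in an
acceptable sequence, then the left side of \eqref{eq:stable} is the number of
particles left at $x$. So a sequence that \emph{stabilizes} $\sigma$, meaning
that it leaves no active particle in $I$, has a stable odometer. The next lemma
is the usual least-action principle. We include its proof because we need it in
both systems and with particles arriving late.

\begin{lemma}\label{lem:lap}
Let $u$ be stable for $\sigma$. Start from the empty configuration and perform
legal topplings, adding some or all of the particles of $\sigma$ at arbitrary
times. Then no site $x$ is toppled more than $u(x)$ times.
\end{lemma}

\begin{proof}
Otherwise, stop just before the first toppling that would exceed $u$, say at
$x$. Site $x$ has executed exactly $u(x)$ instructions and no site has exceeded
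$u$, so by \eqref{eq:stable} there are at most $s_x(u)$ particles at $x$. If
there is one, then the last instruction executed at $x$ was \texttt{sleep}. The
site was occupied at that time and nothing has left it since, so the particle
was alone, fell asleep, and has not been disturbed. In either case toppling $x$
is illegal.
\end{proof}

To \emph{march} a particle is to topple its current site repeatedly, following
the particle as it jumps. A marching particle performs simple random walk, held
back by the wall if there is one. \emph{If no other particle is asleep, marching
leaves all other particles as they were.}

Marching every particle out of $I$ produces a stable odometer with finite mean.
By Lemma~\ref{lem:lap}, legal toppling therefore terminates a.s., and in any
order it yields the least stable odometer, called the \emph{stabilizing
odometer}. Define
\begin{align*}
  M_I(\sigma)&=\text{the number of particles removed in legally stabilizing the open system},\\
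  X_I(\sigma)&=\text{the number of particles removed in legally stabilizing the walled system}.
\end{align*}
By Lemma~\ref{lem:lap}, each is nondecreasing in $\sigma$ and is at most the
number removed by any acceptable sequence stabilizing the same system. The
odometer $m$ on $\ZZ$ is the increasing limit of the open stabilizing odometers
$m^{(N)}$ on $\ii{-N,N}$, and it dominates the open stabilizing odometer on
every interval.

All our toppling procedures decide what to do next from what has already
happened. Hence when one ends, the unused instructions form i.i.d.\ stacks
independent of the past. For the same reason, the law of a procedure is unchanged
if some of its steps draw their instructions from an independent set of
\emph{spare stacks}.

The last ingredient is the toppling order used in \cite{Forien}.

\begin{lemma}\label{lem:leftmost}
In either system, suppose we always topple the leftmost site holding an active
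particle. Whenever a particle exits on the left, no particle in $I$ is asleep.
The mirror statement holds in the open system.
\end{lemma}

\begin{proof}
We check that all sleeping particles lie to the left of all active ones at all
times. This holds initially. Suppose it holds and we topple $x$. A particle that
falls asleep at $x$ has no active particle to its left. A particle that jumps
lands at $x-1$ or further right, while all sleeping particles are at $x-1$ or
further left, and one at the landing site is woken. So the property persists. In
particular, nothing is asleep when the left endpoint is toppled.
\end{proof}

\section{Proofs}

Call a density $\rho\in(0,1)$ \emph{admissible} if there exist
$\tilde\rho\in(\rho,1]$ and $K\geq1$ such that
\begin{equation}\label{eq:admissible}
  \EE_{\tilde\rho}\bigl[M_{\ii{1,K}}(\sigma)\bigr]<(\tilde\rho-\rho)K.
\end{equation}
In words, a block of length $K$ that is topped up from density $\rho$ to density
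$\tilde\rho$ takes in more particles, on average, than it then loses.

For the upper bound, we cut a long walled interval into such blocks and let
particles coming from the right do the topping up. The number of particles
passed leftward from block to block is then dominated by a queue with negative
drift, so it has an exponential tail. On the other hand, among $n$ particles
sent out from the origin, order $\sqrt n$ find room nearby. This outweighs the
queue except with probability $Ce^{-c\sqrt n}$, which proves the upper bound at
all admissible densities. Fixation shows that all subcritical densities are
admissible.

For the lower bound, we read the criterion backward. No supercritical density
can be admissible, so a full interval loses a positive fraction of its particles
on average. This makes the expected odometer at its center quadratic in its
length.

\subsection{Upper bound on the tail}

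We begin with one step of the queue.

\begin{lemma}\label{lem:queue}
Let $B=\ii{a,b}$ and $J=\ii{b+1,d}$ be nonempty intervals, and let $\sigma$ and
$\xi$ be deterministic configurations. Then
\[
  X_{B\cup J}(\sigma)\preceq\bigl(X_J(\sigma)-|\xi|_B\bigr)^+ + M_B(\sigma+\xi).
\]
\end{lemma}

\begin{proof}
The variable $X_J(\sigma)$ is independent of the stacks on $B$. So it suffices to
prove that, for all integers $k\geq0$ and all configurations $\tau$,
\begin{align}
  X_{B\cup J}(\sigma)&\preceq X_B\bigl(\sigma+X_J(\sigma)\delta_b\bigr),\label{eq:step1}\\
  X_B(\sigma+k\delta_b)&\preceq (k-|\xi|_B)^+ + X_B(\sigma+\xi),\label{eq:step2}\\
  X_B(\tau)&\preceq M_B(\tau).\label{eq:step3}
\end{align}
In each case we give an acceptable stabilization of the system on the left side
and count the particles it removes.

For \eqref{eq:step1}, alternate between two stages, beginning with the first.
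\begin{enumerate}[(i)]
\item Topple legally in $B$ until it has no active particle. Each time a
particle jumps from $b$ to $b+1$, immediately march it until it is back at $b$,
using spare stacks on $J$.
\item Topple in $J$ in leftmost order, using the original stacks. If a particle
jumps to $b$, return to (i). If $J$ runs out of active particles first, stop.
\end{enumerate}
Each stage (i) starts with nothing asleep in $J$, by Lemma~\ref{lem:leftmost}, so
its marches leave the configuration on $J$ unchanged. The stages (ii) thus fit
together into the legal stabilization of the walled system on $J$, and they
deliver $X_J(\sigma)$ particles to $b$. Seen from $B$, the marches act as a wall.
The stages (i) are therefore legal topplings of the walled system on $B$, during
which $X_J(\sigma)$ particles are added at $b$. By Lemma~\ref{lem:lap}, the
procedure terminates and removes at most $X_B(\sigma+X_J(\sigma)\delta_b)$
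particles. It leaves no active particle in $B\cup J$, which proves
\eqref{eq:step1}.

For \eqref{eq:step2}, place $\xi(x)$ \emph{parking spots} at each $x\in B$. March
the $k$ extra particles one at a time until they reach a free spot, which they
take and where they remain active, or until they exit. A particle can exit only
after visiting all of $B$, and hence only if all spots are taken. So
$(k-|\xi|_B)^+$ particles exit. The remaining configuration is active and is
bounded by $\sigma+\xi$. Stabilizing it with the unused instructions gives
\eqref{eq:step2}.

For \eqref{eq:step3}, stabilize $\tau$ in the open system in rightmost order.
Each time a particle exits on the right, put it back at $b$, as the wall would,
and march it out on the left using spare stacks. By Lemma~\ref{lem:leftmost},
this does not affect the other particles. We have stabilized the walled system
and removed exactly $M_B(\tau)$ particles.
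\end{proof}

To \emph{top up} an i.i.d.-Bernoulli$(\rho)$ configuration $\sigma$ to density
$\tilde\rho>\rho$ will mean choosing a configuration $\xi$, independent of the
stacks, so that the pairs $(\sigma(x),\xi(x))$ are i.i.d.\ and $\sigma+\xi$ is
i.i.d.-Bernoulli$(\tilde\rho)$. Then $\xi$ is
i.i.d.-Bernoulli$(\tilde\rho-\rho)$.

\begin{lemma}\label{lem:exp}
If \eqref{eq:admissible} holds, then there is $\theta>0$ such that
$\sup_{j\geq1}\EE_\rho\bigl[e^{\theta X_{\ii{1,jK}}(\sigma)}\bigr]<\infty$.
\end{lemma}

\begin{proof}
Top up $\sigma$ to density $\tilde\rho$, and let $B=\ii{1,K}$. The variable
$D=M_B(\sigma+\xi)-|\xi|_B$ is bounded, and its mean is negative by
\eqref{eq:admissible}. Hence $\alpha:=\EE[e^{\theta D}]<1$ for some $\theta>0$.
Let $x_j$ be the expectation in the statement, and let $J=\ii{K+1,(j+1)K}$. Since
$M_B(\sigma+\xi)\leq K$, applying Lemma~\ref{lem:queue} conditionally on
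$(\sigma,\xi)$ gives
\[
  x_{j+1}\leq\EE\bigl[e^{\theta(X_J(\sigma)+D)}\bigr]+e^{\theta K}
  =\alpha x_j+e^{\theta K},
\]
because $X_J(\sigma)$ is independent of $D$. As $x_1\leq e^{\theta K}$, we get
$x_j\leq e^{\theta K}/(1-\alpha)$ for all $j$.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\rho$ is admissible, then $\PP_\rho(m(0)>n)\leq Ce^{-c\sqrt n}$ for all
$n\geq0$.
\end{proposition}

\begin{proof}
The inequality \eqref{eq:admissible} is strict, so it remains true when $\rho$ is
replaced by $\rho+\epsilon$ for a small enough $\epsilon>0$. Top up $\sigma$ to
density $\rho+\epsilon$. Let $I=\ii{1,N}$, where $N\geq n$ is a multiple of $K$.
We claim that, with constants not depending on $N$,
\begin{equation}\label{eq:absorb}
  \PP\bigl(X_I(\sigma+r\delta_1)\geq r\bigr)\leq Ce^{-c\sqrt r}
  \qquad\text{for $1\leq r\leq N$.}
\end{equation}

Place parking spots on $I$ according to $\xi$, and march the $r$ extra particles
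one at a time until they park or exit. If $Y$ of them park, then
\[
  X_I(\sigma+r\delta_1)\leq r-Y+X',
\]
where $X'$ is $X_I(\sigma+\xi)$ computed from the unused instructions. Let
$\ell=\lfloor\sqrt r\rfloor$. The marching particles follow initial segments of
$r$ independent random walks started at $1$. The number $W$ of these walks that
reach $\ell$ before $0$ has law $\Bin(r,1/\ell)$, whose mean is at least $\ell$.
Each of these $W$ particles parks unless all spots in $\ii{1,\ell}$ are already
taken, so $Y\geq\min(W,|\xi|_{\ii{1,\ell}})$. Chernoff's bound, together with
Lemma~\ref{lem:exp} at density $\rho+\epsilon$, now gives
\[
  \PP(X'\geq Y)\leq\PP(Y\leq\epsilon\ell/2)+\PP(X'\geq\epsilon\ell/2)
  \leq 2e^{-\epsilon\ell/8}+Ce^{-\theta\epsilon\ell/2}.
\]
This proves \eqref{eq:absorb}.

Let $R$ and $L$ count the \texttt{right} and \texttt{left} instructions among the
first $n$ at the origin. Define an odometer $u$ on $\ii{-N,N}$ as follows. Set
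$u(0)=n$. On $I$, let $u$ be the walled stabilizing odometer of
$\sigma+R\delta_1$, which sends $X_+:=X_I(\sigma+R\delta_1)$ particles to the
origin. On $\ii{-N,-1}$, make the mirror-image definition with $L$ in place of
$R$, sending $X_-$ particles to the origin.

Removing the walls can only decrease the left side of \eqref{eq:stable}, so $u$
satisfies \eqref{eq:stable} at every $x\neq0$ for the open system on
$\ii{-N,N}$. At $x=0$, the left side equals $\sigma(0)+(X_+-R)+(X_--L)$, which is
negative if $X_+<R$ and $X_-<L$. On this event $u$ is stable for $\sigma$, and so
$m^{(N)}(0)\leq n$ by Lemma~\ref{lem:lap}. The variable $R$ is binomial with mean
$n/(2+2\lambda)$ and is independent of $\sigma$ and of the stacks on $I$. By
symmetry, Chernoff's bound, and \eqref{eq:absorb},
\[
  \PP\bigl(m^{(N)}(0)>n\bigr)\leq2\,\PP(X_+\geq R)
  \leq 2\,\PP\Bigl(R\leq\frac{n}{4+4\lambda}\Bigr)+Ce^{-c\sqrt n}
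  \leq Ce^{-c\sqrt n}.
\]
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
Fix $\tilde\rho\in(\rho,\rho_c)$. Particles leave an interval only from its
endpoints, so
\begin{equation}\label{eq:endpoints}
  M_{\ii{1,K}}(\sigma)\leq m(1)+m(K).
\end{equation}
Under $\PP_{\tilde\rho}$, both terms on the right have the law of $m(0)$, which
is a.s.\ finite by \eqref{eq:transition}. Thus $M_{\ii{1,K}}(\sigma)/K$ tends to
zero in probability, and also in mean because it is at most $1$. Hence
\eqref{eq:admissible} holds for large $K$, and Proposition~\ref{prop:criterion}
applies.
\end{proof}

\subsection{Lower bound on the tail}

\begin{lemma}\label{lem:loss}
For every $K\geq1$, we have $\EE\bigl[M_{\ii{1,K}}(\one)\bigr]\geq(1-\rho_c)K$.
\end{lemma}

\begin{proof}
If not, then \eqref{eq:admissible} holds with $\tilde\rho=1$ for some
$\rho\in(\rho_c,1)$. Proposition~\ref{prop:criterion} makes $m(0)$ a.s.\ finite
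at this density, contradicting \eqref{eq:transition}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
Let $u$ be the open stabilizing odometer of $\one$ on $V=\ii{-k,k}$, and let $H$
be the set of sites of $V$ that end up empty, so that $|H|=M_V(\one)$. We first
bound $\EE[u(0)]$ by a standard Green's function computation. Each executed
instruction is as likely to be \texttt{left} as \texttt{right} given the past, so
$f(x):=\EE[\cL_x(u)]=\EE[\cR_x(u)]$. This is finite, and it is zero off $V$.
Counting the particles that enter and leave $x\in V$ gives
\[
  \PP(x\in H)=2f(x)-f(x-1)-f(x+1).
\]
Multiply by $g(x)=k+1-|x|$ and sum over $V$. Since $g$ vanishes at $\pm(k+1)$ and
is linear on each side of the origin, summation by parts yields
\[
  \EE\sum_{x\in H}g(x)=2f(0)\leq\EE[u(0)].
\]
On $V$, the function $g$ takes positive integer values, each at most twice, so
$\sum_{x\in H}g(x)\geq|H|^2/4$. Jensen's inequality and Lemma~\ref{lem:loss} then
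give
\[
  \EE[u(0)]\geq\beta k^2,\qquad\text{where }\beta=(1-\rho_c)^2>0.
\]

Take $k=\bigl\lceil\sqrt{(n+1)/\beta}\,\bigr\rceil$, so that
$\EE[u(0)-n]\geq1$. The event $F$ that $\sigma=\one$ on $V$ has probability
$\rho^{2k+1}$ and is independent of $u$, and on this event $m(0)\geq u(0)$. By
the Cauchy--Schwarz inequality,
\[
  \rho^{2k+1}\leq\EE_\rho\bigl[u(0)-n;\,F\bigr]
  \leq\EE_\rho\bigl[m(0);\,m(0)\geq n\bigr]
  \leq\EE_\rho\bigl[m(0)^2\bigr]^{1/2}\,\PP_\rho\bigl(m(0)\geq n\bigr)^{1/2}.
\]
The upper bound shows that $\EE_\rho[m(0)^2]$ is finite. Therefore
$\PP_\rho(m(0)\geq n)\geq C\rho^{4k+2}\geq Ce^{-c\sqrt n}$.
\end{proof}

This completes the proof of the theorem. Because Lemma~\ref{lem:loss} holds for
every $K$, it also gives information near criticality. (Up to an additive error
of at most $1$, which would be harmless below, that lemma also follows from the
superadditivity and density theorems of \cite{Forien}.)

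\begin{proof}[Proof of Corollary~\ref{cor:diverge}]
Let $I=\ii{1,K}$, and let $\sigma\leq\one$ be deterministic. Marching the
particles of $\one-\sigma$ out of $I$ before stabilizing the rest shows that
$M_I(\one)\preceq K-|\sigma|_I+M_I(\sigma)$. By Lemma~\ref{lem:loss}, we get
$\EE[M_I(\sigma)]\geq(|\sigma|_I-\rho_cK)^+$. Averaging over $\sigma$ and using
\eqref{eq:endpoints},
\[
  2\,\EE_\rho[m(0)]\geq\EE\bigl[(Z-\rho_cK)^+\bigr],
  \qquad\text{where }Z\sim\Bin(K,\rho).
\]
Choose $K=\lceil(\rho_c-\rho)^{-2}\rceil$. As $\rho\nearrow\rho_c$, the variable
$(\rho_c-\rho)(Z-\rho_cK)$ converges in law to a Gaussian with mean $-1$ and
variance $\rho_c(1-\rho_c)>0$. Fatou's lemma finishes the proof.
\end{proof}

\end{document}
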